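\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\cc}{\mathfrak c}
\newcommand{\m}{\mathfrak m}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}

\title{Rigidity of $\ell$-adic Sheaves without Irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fu proved Katz's conjecture that an irreducible rigid lisse $\overline{\mathbb Q}_\ell$-sheaf on a curve is cohomologically rigid. We remove the irreducibility hypothesis. An arbitrary lisse sheaf, possibly non-semisimple and wildly ramified, is cohomologically rigid if and only if it is isolated among the sheaves with the same local monodromy and determinant. In particular, every physically rigid sheaf is cohomologically rigid. We also extend Fu's theorem to all connected reductive groups, and determine exactly when a semisimple $G$-local system is isolated. Here there are exceptions, all coming from standard representations of symplectic groups.

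\noindent{\bf Key words:} rigid local system, $\ell$-adic sheaf, deformation, moment map.

\noindent{\bf Mathematics Subject Classification:} 14D15, 14F20, 16G20.
\end{abstract}

\section*{Introduction}

Let $k$ be an algebraically closed field, let $\ell$ be a prime invertible in $k$, and put $K=\overline{\mathbb Q}_\ell$. Let $X$ be a smooth connected projective $k$-curve of genus $g$, and let $j:X-S\hookrightarrow X$ be the complement of a nonempty finite set of closed points. Write $\pi=\pi_1(X-S)$, and $I_s$ for the inertia group at $s\in S$. By a \emph{sheaf} we mean a nonzero lisse $K$-sheaf on $X-S$, viewed as a continuous representation of $\pi$. Its \emph{local monodromy} consists of the isomorphism classes of its restrictions to the $I_s$.

For a sheaf $\F$, let $\M(\F)$ be the set of isomorphism classes of sheaves with the same local monodromy and determinant as $\F$. Put
$$h(\F)=\dim H^1(X,j_*\mathcal End^{(0)}(\F)),$$
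where $\mathcal End^{(0)}$ denotes endomorphisms of trace $0$. We call $\F$
\begin{itemize}
\item \emph{physically rigid} if its local monodromy determines it up to isomorphism;
\item \emph{rigid} if $\M(\F)$ is finite;
\item \emph{locally rigid} if every representation with class in $\M(\F)$ that is sufficiently close to $\F$, uniformly on $\pi$, is isomorphic to $\F$;
\item \emph{cohomologically rigid} if $h(\F)=0$.
\end{itemize}

For irreducible sheaves on $\mathbb P^1-S$, Katz showed that cohomological rigidity implies physical rigidity \cite[5.0.2]{K}. He proved the converse for irreducible complex local systems \cite[1.1.2]{K}, and Bloch and Esnault proved it for irreducible connections \cite{BE}. The $\ell$-adic converse is the theorem of Fu \cite[Theorem 0.1]{Fu}: an irreducible rigid sheaf is cohomologically rigid. For irreducible $G$-local systems on complex curves see \cite[\S2.6]{Fa}. In higher dimension the implication fails \cite{dJEG}.

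Irreducibility enters these proofs by making the deformation problem unobstructed. For a general sheaf the obstruction group has dimension $\dim\End(\F)-1$. If $\F$ is physically rigid, a count of equations therefore gives only $h(\F)\le\dim\End(\F)-1$. Our main result needs no hypothesis on $\F$.

\begin{theorem}\label{main}
Let $\F$ be any sheaf on $X-S$.

(i) $\F$ is locally rigid if and only if it is cohomologically rigid.

(ii) Suppose that $\F$ is rigid, or only that $\M(\F)$ is countable. Then
$$h(\F)=2\Big(\dim\End(\F)-\min_{\G\in\M(\F)}\dim\End(\G)\Big),$$
and every composition factor of $\F$ is cohomologically rigid.

(iii) If $X=\mathbb P^1$ and $\F$ is physically rigid, then $H^1(\mathbb P^1,j_*\mathcal End(\F))=0$.
\end{theorem}

For irreducible $\F$ the right side in (ii) vanishes by Schur's lemma, and we recover Fu's theorem.

Now let $G$ be a connected reductive group over $K$, with derived group $G'$, and put $\g=\operatorname{Lie}G'$. For a continuous homomorphism $\rho:\pi\to G(K)$, we define $\M(\rho)$ and local rigidity as above, using $G$-conjugacy and replacing the determinant by the projection to $G/G'$. We regard $\g$ as a sheaf through $\operatorname{Ad}\rho$. The Lie algebra $\cc(\rho)=\g^\pi$ acts on $H^1(X,j_*\g)$.

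\begin{theorem}\label{group}
(i) If $\M(\rho)$ is countable and $\cc(\rho)=0$, then $H^1(X,j_*\g)=0$. This applies to every rigid $\rho$ whose image lies in no proper parabolic subgroup.

(ii) Suppose that the Zariski closure of $\rho(\pi)$ is reductive. Then $\rho$ is locally rigid if and only if there is a surjection $\cc(\rho)\to\prod_{i=1}^q\mathfrak{sp}_{2n_i}$, with $q\ge0$, such that $H^1(X,j_*\g)$ is isomorphic to the sum $\bigoplus_{i=1}^qK^{2n_i}$ of the standard representations.
\end{theorem}

The case $q>0$ occurs (Remark \ref{examples}), so Theorem \ref{main} uses something special to $\GL_r$. For general $G$, we do not know whether the reductivity assumption in Theorem \ref{group} (ii) can be dropped.

The main step is to show that at least half of the first-order deformations of any sheaf, counted by dimension, are accounted for by actual deformations (Lemma \ref{half}). To do so, we identify the formal deformation space, up to smooth factors, with a completed fiber of a moment map on a cotangent bundle.

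Several ideas are borrowed. The model for Theorem \ref{main} (i) is the fact that a module over a Dynkin preprojective algebra has an open orbit exactly when it has no self-extensions \cite[\S3.5]{GLS}. Lemma \ref{normal} is a version, for \'etale fundamental groups together with their inertia groups, of the description of completed 2-Calabi--Yau algebras as preprojective algebras \cite{VdB,BGV,KS}. Moment map fibers are studied by projection to the base as in \cite{CB}. The exceptional behavior of the standard representation of $\mathrm{Sp}_{2n}$ is familiar in symplectic invariant theory \cite{Kn}. We pass from formal deformations to sheaves through the generic fiber of a lifting ring and Baire's theorem, following Fu and Xie \cite{Fu}.

Theorem \ref{main} is proved in \S\S1--4, and Theorem \ref{group} in \S5. We first give two consequences and two examples. They use Poincar\'e duality, and the fact that $\chi(X,j_*\F)$ depends only on the local monodromy of $\F$, by the Grothendieck--Ogg--Shafarevich formula.

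\begin{corollary}\label{cor}
(i) A semisimple sheaf on $\mathbb P^1-S$ is physically rigid if and only if it is cohomologically rigid.

(ii) Let $A_1,\dots,A_n\in\GL_r(\mathbb C)$ have product $1$. Suppose that every tuple with product $1$ and the same conjugacy classes is simultaneously conjugate to $(A_i)$. Then, with $Z$ denoting centralizers,
$$\sum_i\big(r^2-\dim Z(A_i)\big)=2\big(r^2-\dim Z(A_1,\dots,A_n)\big).$$
\end{corollary}

\begin{proof}
(i) One direction is Theorem \ref{main} (iii). For the other we adapt Katz's argument. Write $\F=\bigoplus V_i^{n_i}$ with the $V_i$ irreducible and distinct. Assume $h(\F)=0$, and let $\G$ have the local monodromy of $\F$. Then
$$\dim\Hom_\pi(V_i,\G)+\dim\Hom_\pi(\G,V_i)\ge\chi(j_*\mathcal Hom(V_i,\G))=\chi(j_*\mathcal Hom(V_i,\F))=2n_i.$$
Each term on the left is at most the multiplicity $m_i$ of $V_i$ in $\G$. So $m_i\ge n_i$, and comparing ranks gives $m_i=n_i$. Hence $\dim\Hom_\pi(V_i,\G)=n_i$, and $\F$ embeds in $\G$.

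(ii) For large $\ell$, there is an isomorphism $\mathbb C\cong K$ making the entries of all $A_i^{\pm1}$ integral. The tuple then defines a physically rigid sheaf $\F$ on the complement of $n$ points in $\mathbb P^1_{\mathbb C}$. Theorem \ref{main} (iii) gives $\chi(j_*\mathcal End(\F))=2\dim\End(\F)$, which is the stated equality.
\end{proof}

\begin{remark}\label{examples}
Take $X=\mathbb P^1$ and $S=\{0,1,\infty\}$.

(a) Let $\mathcal L$ be tame of rank one and ramified at all three points, and let $\F=K\oplus\mathcal L$. Any $\G\in\M(\F)$ has $\chi(j_*\G)=1$. So it has $K$ as a subsheaf or a quotient, and its other factor is $\mathcal L$. We have $\dim H^1(\pi,\mathcal L^{\pm1})=1$ and $H^1(I_s,\mathcal L^{\pm1})=0$. Thus $\M(\F)$ consists of $\F$, with $h=2$, and two nonsplit extensions, with $h=0$. So the right side of Theorem \ref{main} (ii) can be nonzero, and the converse of (iii) fails for non-semisimple sheaves.

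(b) Let $\mathcal H$ be an irreducible tame hypergeometric sheaf of rank $2$ and trivial determinant, whose monodromy is a transvection at $1$ and is semisimple and non-scalar at $0$ and $\infty$ (see \cite[8.4.2]{K2} in positive characteristic). Euler characteristics give $\dim H^1(j_*\mathcal H)=1$ and $h(\mathcal H)=0$. Let $\rho=\mathcal H\oplus K^2$, with values in $\mathrm{Sp}_4$. Then $\g=\mathcal End^{(0)}(\mathcal H)\oplus\mathcal H^2\oplus K^3$, so $\dim H^1(j_*\g)=2$.

Nevertheless $\M(\rho)$ is a single point. Indeed, any $\G\in\M(\rho)$ is self-dual with $\chi(j_*\G)=3$, so $\dim\G^\pi\ge2$. Hence $\G^\pi$ is the nondegenerate plane $\G^{I_0}$. Its orthogonal complement has the local monodromy of $\mathcal H$, so is isomorphic to $\mathcal H$ by Corollary \ref{cor} (i). Rescaling makes this isomorphism symplectic. Thus Theorem \ref{main} (iii) is false for $\mathrm{Sp}_4$.
\end{remark}

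\section{Proof of Theorem \ref{main}}

We deduce the theorem from Lemmas \ref{analytic} and \ref{half}, which are proved afterwards.

All representations and cochains are continuous, and are defined over finite extensions of $\mathbb Q_\ell$. Fix a generator of $\mathbb Z_\ell(1)$. For a representation $V$ of $\pi$, put $\HH^n(V)=H^n(X,j_*V)$. Since $X-S$ is an affine curve, we have $H^1(\pi,V)=H^1(X-S,V)$ and $H^2(\pi,V)=0$, and likewise for finite $\ell$-torsion coefficients \cite[Lemmas 1.6 and 2.1]{Fu0}. The Leray spectral sequence gives an exact sequence
\begin{equation}\label{leray}
0\to\HH^1(V)\to H^1(\pi,V)\to\bigoplus_{s\in S}H^1(I_s,V)\to\HH^2(V)\to0.
\end{equation}
By Poincar\'e duality \cite[1.3 and 2.2]{D}, $\HH^n(V)$ is dual to $\HH^{2-n}(V^\vee)$, functorially in $V$. In particular $\HH^2(V)$ is the space of coinvariants of $V$. A short exact sequence that splits on every $I_s$ remains exact under $j_*$, and so has a long exact sequence for $\HH^*$.

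Let $\rho:\pi\to G(K)$ be as in the introduction; sheaves are the case $G=\GL_r$. Put $h(\rho)=\dim\HH^1(\g)$. As $\g$ is self-dual,
\begin{equation}\label{euler}
h(\rho)-2\dim\cc(\rho)=-\chi(X,j_*\g)\quad\text{is constant on }\M(\rho).
\end{equation}

Let $\mathcal C$ be the category of Artinian local $K$-algebras with residue field $K$. For $A$ in $\mathcal C$, let $D^\square(A)$ be the set of liftings $\rho_A:\pi\to G(A)$ of $\rho$ such that $\rho_A$ and $\rho$ have the same projection to $(G/G')(A)$, and each $\rho_A|_{I_s}$ is conjugate to $\rho|_{I_s}$. The conjugating elements can be taken in $\exp(\g\otimes\m_A)$. Let $D(A)$ be the quotient of $D^\square(A)$ by conjugation under this group.

We will see in \S2 that $D^\square$ is pro-representable. Its quotient $D$ by a smooth formal group therefore has a hull $R$, by \cite[Theorem 2.11]{S}. By \eqref{leray}, the tangent space of $D$ is $\HH^1(\g)$. Put
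$$d(\rho)=\dim R.$$
Suppose that a complete noetherian local $K$-algebra $R'$, with tangent space $t_{R'}$, pro-represents a functor smooth over $D$. Then $R'$ is a power series ring over the hull, so
\begin{equation}\label{versal}
\dim R'-d(\rho)=\dim t_{R'}-h(\rho)=\dim\ker\big(t_{R'}\to\HH^1(\g)\big).
\end{equation}

\begin{lemma}\label{analytic}
(i) $\rho$ is locally rigid if and only if $d(\rho)=0$.

(ii) If $\M(\rho)$ is countable, then some $\rho'\in\M(\rho)$ satisfies $\dim\cc(\rho')\le\dim\cc(\rho)-d(\rho)$.
\end{lemma}

\begin{lemma}\label{half}
Let $\F$ be any sheaf, and let $V_1,\dots,V_m$ be its distinct composition factors. Then
$$2d(\F)\ \ge\ h(\F)+\sum_{i=1}^mh(V_i)+2(m-1)g.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{half} we have $h(\F)/2\le d(\F)\le h(\F)$. So (i) follows from Lemma \ref{analytic} (i).

Suppose that $\M(\F)$ is countable. Lemma \ref{analytic} (ii) provides $\G\in\M(\F)$ with $\dim\End(\G)\le\dim\End(\F)-d(\F)$. By \eqref{euler} and Lemma \ref{half},
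$$0\le h(\G)=h(\F)-2\big(\dim\End(\F)-\dim\End(\G)\big)\le h(\F)-2d(\F)\le-\sum_ih(V_i).$$
Hence $h(\G)=0$, and all $h(V_i)=0$. By \eqref{euler}, $\G$ minimizes $\dim\End$ on $\M(\F)$. This proves (ii). Part (iii) follows, since $H^1(\mathbb P^1,K)=0$.
\end{proof}

\begin{remark}
Lemma \ref{half} is sharp. It is an equality for irreducible $\F$, because $d\le h$. The proof above shows that it is also an equality for every rigid $\F$.
\end{remark}

\section{Proof of Lemma \ref{analytic}}

Choose a finite extension $E$ of $\mathbb Q_\ell$, with ring of integers $\mathcal O$, and an embedding $G\subset\GL_n$ over $E$ with $\rho(\pi)\subset\GL_n(\mathcal O)$. Let $\bar\rho$ be the residual representation. Since $H^1(\pi,\operatorname{ad}\bar\rho)$ is finite and $H^2(\pi,\operatorname{ad}\bar\rho)=0$, the universal lifting of $\bar\rho$ to $\GL_n$ has the form
$$\rho^u:\pi\to\GL_n(\mathcal O[[u_1,\dots,u_N]]).$$
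We choose the coordinates so that $\rho$ is the origin. Let $\mathfrak D$ be the open unit polydisc over $E$ with these coordinates.

For $0\ne a\in\m_{\mathcal O}$, let $\mathfrak D_a$ be the closed polydisc of radius $|a|$. Its $K$-points are exactly the representations $\rho'\equiv\rho\bmod a$. This follows by applying the universal property to the rings $\mathcal O+a\mathcal O'$, where $\mathcal O'$ is the ring of integers of a finite extension of $E$. Similarly, $K[[u_1,\dots,u_N]]$ pro-represents the liftings $\rho_A$ of $\rho$ to $\GL_n(A)$ for $A$ in $\mathcal C$. Indeed, the entries of $\rho_A-\rho$ form a compact subset of the nilpotent ideal $\m_A$, so they generate a finite local $\mathcal O$-algebra to which the universal property applies.

The groups $\rho^u(\pi)$ and $\rho^u(I_s)$ have open pro-$\ell$ subgroups. Every open subgroup of $\pi$ or $I_s$ has only finitely many continuous homomorphisms to $\mathbb Z/\ell$. So these images are topologically finitely generated. Evaluation at elements $\gamma_i\in\pi$ and $\gamma_{s,i}\in I_s$ mapping to generators gives analytic maps $\iota$ and $\iota_s$ from $\mathfrak D$ to powers of $\GL_n$. The map $\iota$ is injective on points with values in Artinian algebras. Hence $\dim\iota^{-1}(W)\le\dim W$ for every subvariety $W$.

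Let $\mathfrak Z\subset\mathfrak D$ be the locally closed analytic subspace on which $\iota$ lies in $\prod_i\rho(\gamma_i)G'$ and each $\iota_s$ lies in the $G$-orbit of $\iota_s(0)$. For small $|a|$, the space $\mathfrak Z_a=\mathfrak Z\cap\mathfrak D_a$ is closed in $\mathfrak D_a$, hence affinoid. Its $K$-points are the $\rho'\equiv\rho\bmod a$ with class in $\M(\rho)$. Orbit maps are smooth, so the completion of $\mathfrak Z$ at $0$, extended to $K$, pro-represents $D^\square$. By \eqref{versal},
$$\dim_0\mathfrak Z=d(\rho)+\dim\g-\dim\cc(\rho).$$

(i) Let $\mathfrak O=\iota^{-1}(G\cdot\iota(0))\subset\mathfrak Z$ be the locus of conjugates of $\rho$. Near $0$ it is closed in $\mathfrak Z$. Its completion at $0$ is that of the orbit, since the two have the same points on $\mathcal C$. So $\dim_0\mathfrak O=\dim\g-\dim\cc(\rho)$.

If $d(\rho)>0$, every $\mathfrak Z_a$ has points outside $\mathfrak O$, and $\rho$ is not locally rigid. If $d(\rho)=0$, the ring pro-representing $D^\square$ is a power series ring over an Artinian local ring, and has dimension $\dim_0\mathfrak O$. The ideal of $\mathfrak O$ is then nilpotent in this ring, and hence in a neighborhood of $0$. So $\rho$ is locally rigid.

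(ii) Suppose the assertion fails. Then each class in $\M(\rho)$ is an orbit of dimension less than $\dim_0\mathfrak Z$. Taking the Zariski closures over $E$ of these orbits, we cover $\mathfrak Z_a$ by countably many closed analytic subsets of dimension less than $\delta=\dim\mathfrak Z_a$. By Noether normalization, $\mathfrak Z_a$ has a finite surjection onto the closed unit polydisc of dimension $\delta$. So $\mathcal O^\delta$ is covered by the zero sets of countably many nonzero convergent power series. These sets are closed and nowhere dense, contradicting Baire's theorem.\qed

\section{Proof of Lemma \ref{half}}

We describe all sheaves with composition factors among $V_1,\dots,V_m$ by linear algebra, and then count dimensions.

Put $V_{ji}=\Hom_K(V_i,V_j)$. Form the quiver with vertices $1,\dots,m$ whose arrows from $i$ to $j$ are a basis of $H^1(\pi,V_{ji})^*$. Let $T=\bigoplus T_{ji}$ be its completed path algebra, where $T_{ji}$ consists of series of paths from $i$ to $j$. Let $J^n$ be the ideal of series of paths of length at least $n$, and put $J=J^1$. Elements of $T_{ji}$ and $T_{ij}$ are called \emph{opposite}. Consider the algebra
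$$B=\bigoplus_{i,j}V_{ji}\otimes T_{ji},$$
with the filtration $B^n$ induced by $J^n$. Its degree zero part is $B_0=\prod V_{ii}$, and the $V_i$ give a homomorphism $\sigma:\pi\to B_0^\times$.

Choose a cocycle $c:\pi\to B^1/B^2=\bigoplus V_{ji}\otimes H^1(\pi,V_{ji})^*$ representing the tautological class. Since $H^2(\pi,B^n/B^{n+1})=0$, the homomorphism $(1+c)\sigma$ lifts to a homomorphism $\rho_T:\pi\to B^\times$, continuous modulo each $B^n$.

By a \emph{module} we mean a finite dimensional $T$-module $M=\bigoplus M_i$ killed by some $J^n$. The algebra $B$, and hence $\pi$, acts on
$$\Phi(M)=\bigoplus_iV_i\otimes M_i.$$
The functor $\Phi$ is exact and takes the simple modules to the $V_i$. By construction it is bijective on $\Hom$ and $\Ext^1$ between simple objects. On both sides $\Ext^1$ is right exact, since path algebras are hereditary and $H^2(\pi,-)=0$. By the five lemma and induction on length, $\Phi$ is bijective on all $\Hom$ and $\Ext^1$. So $\Phi$ is an equivalence onto the category of representations with composition factors among the $V_i$.

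Next we describe the local monodromy. Let $t_s:I_s\to\mathbb Z_\ell$ be the tame character. Every representation $\theta$ of $I_s$ has a unique and functorial decomposition
$$\theta=\theta^\circ\exp(t_sN),$$
where $\theta^\circ$ is a semisimple representation and $N$ is a nilpotent endomorphism commuting with it. To see this, note that $\ker t_s$ has order prime to $\ell$, so has finite image. If $\gamma$ generates an $\ell$-Sylow subgroup and $t_s(\gamma)=1$, then a power of $\theta(\gamma)$ is central in $\theta(I_s)$. One takes for $N$ the logarithm of the unipotent part of $\theta(\gamma)$.

Write $\sigma|_{I_s}=\sigma_s\exp(t_se_s)$ in this way, and let $B_s$ be the centralizer of $\sigma_s(I_s)$ in $B$. Complete $e_s$ to an $\mathfrak{sl}_2$-triple $(e_s,h_s,f_s)$, possibly zero, in the semisimple algebra $B_s\cap B_0$. Let $\mathfrak z_{s,ji}\subset V_{ji}$ be the subspace commuting with $\sigma_s$ and $f_s$. Choose bases of these spaces, and denote their disjoint union by $(z_\alpha)$. Write $\alpha\mid s$ if $z_\alpha$ belongs to a basis chosen for $s$. Call an element
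$$y_s=\sum_{\alpha\mid s}z_\alpha\otimes y_\alpha\in B^1$$
\emph{admissible} if $\rho_T|_{I_s}$ is conjugate under $1+B^1$ to $\sigma_s\exp(t_s(e_s+y_s))$.

Finally, define $\tau:B\to T$ by $\tau(z\otimes w)=\tr(z)w$, the trace being taken on $\bigoplus V_i$.

\begin{lemma}\label{normal}
There exist
\begin{itemize}
\item a quiver $Q$ with vertices $1,\dots,m$, having $g_i=\frac12h(V_i)+g$ loops at $i$,
\item elements $x_a\in J\cap T_{ji}$ and $x_a^*\in J\cap T_{ij}$ for each arrow $a:i\to j$ of $Q$,
\item admissible elements $y_s$ for $s\in S$,
\end{itemize}
such that $T$ is the quotient of the completed path algebra on the symbols $x_a,x_a^*,y_\alpha$ by the relation
\begin{equation}\label{relation}
\sum_a[x_a,x_a^*]+\sum_s\tau(y_s)=0.
\end{equation}
\end{lemma}

We postpone its proof to \S4.

\begin{proof}[Proof of Lemma \ref{half}]
\emph{Step 1. An algebraic model.} Write $\F=\Phi(M)$, with underlying space $W=\bigoplus V_i\otimes M_i$. Each $M_i$ is nonzero. Put
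$$L=\prod_i\GL(M_i),\qquad\mathcal R=\bigoplus_{a:i\to j}\Hom(M_i,M_j).$$
The dual space $\mathcal R^*$ parametrizes the actions of the $x_a^*$. Let $\g_s$ be the centralizer of $\sigma_s(I_s)$ in $\End_K(W)$, and let $G_s$ be its unit group. It is a product of general linear groups. It contains $L$, which centralizes $(e_s,h_s,f_s)$.

Giving the actions of the $y_\alpha$ with $\alpha\mid s$ amounts to giving a point $N_s=e_s+y_s$ of the Slodowy slice
$$\Sigma_s=e_s+\ker(\operatorname{ad}f_s)\subset\g_s.$$
Then $\tau(y_s)$ acts by the partial trace $\tau(N_s)\in\operatorname{Lie}L$, characterized by $\tr_M(\lambda\tau(N_s))=\tr_W(\lambda N_s)$ for $\lambda\in\operatorname{Lie}L$. Let $O_s$ be the $G_s$-orbit of the nilpotent element $N_s$ attached to $M$. Define the scheme
$$Y=\Big\{(x,x^*,(N_s))\in\mathcal R\times\mathcal R^*\times\prod_s(O_s\cap\Sigma_s)\ \Big|\ \sum_a[x_a,x_a^*]+\sum_s\tau(N_s)=0\Big\}.$$
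The module $M$ gives a point $z\in Y$. Let $\widehat Y$ be the completion of $Y$ at $z$.

Let $D^+$ be defined like $D$, but without fixing the determinant. For a deformation $\rho_A$ in $D^+(A)$, the character $\det\rho_A/\det\rho$ is unramified on $X$, and it has a unique $r$-th root with values in $1+\m_A$, where $r=\dim W$. Twisting gives
$$D^+(A)=D(A)\times\big(H^1(X,K)\otimes\m_A\big).$$

By Lemma \ref{normal}, a point of $\widehat Y(A)$ makes $M\otimes A$ a module, and so gives a deformation of $\F$. Conversely, since $\Phi$ is an equivalence, any deformation of $\F$ over $A$ is $\Phi(M_A)$ for a deformation $M_A$ of $M$. Each $(M_A)_i$ is free over $A$, being a direct summand of $\Phi(M_A)$. A choice of trivializations $(M_A)_i\cong M_i\otimes A$ lifting the identity gives a solution of \eqref{relation} over $A$. By admissibility, the restriction of $\Phi(M_A)$ to $I_s$ is a trivial deformation exactly when $N_s$ is $G_s(A)$-conjugate to its reduction, that is, when $N_s\in O_s(A)$.

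Trivializations lift along surjections in $\mathcal C$. So we have a smooth morphism $\widehat Y\to D^+$. As $\Phi$ is fully faithful, its kernel on tangent spaces is the tangent space of the orbit $Lz$. As in \eqref{versal}, we obtain
\begin{equation}\label{dimY}
\dim_zY=d(\F)+2g+\dim Lz,\qquad\dim T_zY=h(\F)+2g+\dim Lz.
\end{equation}

\emph{Step 2. A cotangent bundle.} Identify $\g_s$ with its dual by the trace form of $W$, and let $\g_s(n)$ be the eigenspaces of $\operatorname{ad}h_s$. The form $\tr(e_s[u,v])$ on $\g_s(-1)$ is symplectic. This space is the direct sum of two subspaces: the elements killing the odd weight spaces of $h_s$ in $W$, and those killing the even ones. In each subspace all products vanish, so both are Lagrangian. Let $\mathfrak u_s$ be the sum of the first subspace and $\bigoplus_{n\le-2}\g_s(n)$. Put $U_s=\exp\mathfrak u_s$; it is normalized by $L$. By \cite[Lemma 2.1]{GG}, applied to each factor of $G_s$, conjugation is an isomorphism
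\begin{equation}\label{slice}
U_s\times\Sigma_s\xrightarrow{\ \sim\ }e_s+\mathfrak u_s^\perp.
\end{equation}

Since $G_s$ is a product of general linear groups, attaching to $N\in O_s$ the flag $(\ker N^n)_n$ identifies $O_s$ with an open subset of $T^*(G_s/P_s)$, for a parabolic subgroup $P_s$. The moment map restricts to the inclusion $O_s\subset\g_s$.

Let $U=\prod U_s$. The connected group $\widetilde L=L\ltimes U$ acts on
$$\mathcal P=\mathcal R\times\prod_sG_s/P_s.$$
Let $\mu$ be the moment map of $T^*\mathcal P$. On the open subset $\Omega=\mathcal R\times\mathcal R^*\times\prod O_s$, its components are $\sum[x_a,x_a^*]+\sum\tau(N_s)$ and the restrictions of the linear forms $N_s$ to $\mathfrak u_s$.

Let $\psi$ be the linear form on $\operatorname{Lie}\widetilde L$ that is $0$ on $\operatorname{Lie}L$ and $\tr(e_s\,\cdot)$ on $\mathfrak u_s$. It vanishes on commutators, so $\mu^{-1}(\psi)$ is stable under $\widetilde L$. By \eqref{slice}, we have $\mu^{-1}(\psi)\cap\Omega\cong U\times Y$ as schemes, and $\widetilde Lz\cong U\times Lz$. Put $o=\dim\widetilde Lz$. Then \eqref{dimY} becomes
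\begin{equation}\label{dimmu}
\dim_z\mu^{-1}(\psi)=d(\F)+2g+o,\qquad\dim T_z\mu^{-1}(\psi)=h(\F)+2g+o.
\end{equation}

\emph{Step 3. The count.} The rank of a moment map at a point is the dimension of the orbit of that point. So $\dim T_z\mu^{-1}(\psi)=2\dim\mathcal P-o$, and
\begin{equation}\label{tangent}
h(\F)+2g=2(\dim\mathcal P-o).
\end{equation}

Let $b\in\mathcal P$ be the image of $z$. On $T_b^*\mathcal P$, the map $\mu$ is the transpose of $\operatorname{Lie}\widetilde L\to T_b\mathcal P$. Hence $\mathcal A=\mu^{-1}(\psi)\cap T_b^*\mathcal P$ is an affine space through $z$, of dimension $\dim\mathcal P-\dim\widetilde Lb$.

Let $\Gamma$ be the vector group of dimension $\sum g_i$ that acts by adding a scalar to $x_a$ for each loop $a$ of $Q$. It commutes with $\widetilde L$ and preserves $\mu$. The traces of these $x_a$ are $\widetilde L$-invariant, and $\Gamma$ translates them freely. So the orbit of $b$ under $\Gamma\times\widetilde L$ has dimension $\sum g_i+\dim\widetilde Lb$. The irreducible set $(\Gamma\times\widetilde L)\mathcal A\subset\mu^{-1}(\psi)$ contains $z$, and maps onto this orbit with fibers isomorphic to $\mathcal A$. Therefore
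$$\dim_z\mu^{-1}(\psi)\ge\dim\mathcal P+\sum_ig_i.$$
With \eqref{dimmu} and \eqref{tangent}, this gives $d(\F)+2g\ge\frac12h(\F)+g+\sum g_i$, which is the assertion.
\end{proof}

\section{Proof of Lemma \ref{normal}}

Write $B_s^n=B_s\cap B^n$, and let $B_s^f$ be the centralizer of $f_s$ in $B_s$.

\medskip\noindent\emph{Step 1. Admissible elements exist.} By $\mathfrak{sl}_2$-theory, $B_s=B_s^f\oplus[e_s,B_s]$ in each degree. For $N\in e_s+B_s^1$ and $v\in B_s^n$ with $n\ge1$, we have
\begin{equation}\label{conj}
(1+v)N(1+v)^{-1}\equiv N+[v,e_s]\mod B^{n+1}.
\end{equation}
By successive approximation we get:
\begin{quote}
$(*)$ If $N\in e_s+B_s^1$ lies in $e_s+B_s^f$ modulo $B^n$, then it is conjugate under $1+B_s^n$ to an element of $e_s+B_s^f$.
\end{quote}

Decompose $\rho_T|_{I_s}=\theta^\circ\exp(t_sN)$, working in each $B/B^n$. The span of $\theta^\circ(I_s)$ in $B/B^n$ is a semisimple algebra. It therefore projects isomorphically onto the span $\Lambda\subset B_0$ of $\sigma_s(I_s)$. The inverses define a homomorphism $\varphi:\Lambda\to B$, congruent to the inclusion modulo $B^1$. If $\sum c_\nu\otimes c_\nu'$ is a separability idempotent of $\Lambda$, then $\sum c_\nu\varphi(c_\nu')\in1+B^1$ conjugates $\varphi$ to the inclusion. So we may assume $\theta^\circ=\sigma_s$. Then $N\in e_s+B_s^1$, and we apply $(*)$ with $n=1$.

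\medskip\noindent\emph{Step 2. Changing admissible elements.} Let $y_s$ be admissible, let $n\ge2$, and for $\alpha\mid s$ let $u_\alpha\in J^{n-1}$ be opposite to $y_\alpha$. We claim that a conjugation by an element of $1+B_s^{n-1}$ produces an admissible $y_s'\equiv y_s\bmod B^n$ with
\begin{equation}\label{gauge}
\tau(y_s')\equiv\tau(y_s)-\sum_{\alpha\mid s}[y_\alpha,u_\alpha]\mod J^{n+1}.
\end{equation}

The centralizer of $\sigma_s(I_s)$ in $\bigoplus V_{ji}$ is a semisimple algebra. In it, the trace form pairs the centralizers of $e_s$ and $f_s$ perfectly. Let $(z_\alpha^\vee)$ be the basis of the former dual to $(z_\alpha)$, and put $u=\sum z_\alpha^\vee\otimes u_\alpha$. Then $u$ commutes with $e_s$, so
$$(1+u)(e_s+y_s)(1+u)^{-1}\equiv e_s+y_s+[u,y_s]\mod B^{n+1}.$$
Here $[u,y_s]\in B^n$ and $\tau([u,y_s])=\sum[u_\alpha,y_\alpha]$. Now apply $(*)$. By \eqref{conj}, this adds a term $[v,e_s]\in B^n$ modulo $B^{n+1}$. Since $e_s\in B_0$, we have $\tau([v,e_s])=0$. The claim follows.

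\medskip\noindent\emph{Step 3. The residue formula.} Call $w\in J\cap\bigoplus T_{ii}$ \emph{traceless} if each of its homogeneous components has trace zero in every finite dimensional representation of the quiver. Commutators of opposite elements are traceless.

We claim that $\sum_s\tau(y_s)$ is traceless for any admissible $y_s$. Given a representation $M^0$ of the quiver, let $A=K[\epsilon]/(\epsilon^{n+1})$. Make $M=M^0\otimes A$ a module by multiplying each arrow by $\epsilon$. The determinant of $\Phi(M)$ over $A$ is a $K$-valued character times $\exp(\beta)$, for a homomorphism $\beta:\pi\to\m_A$. By admissibility,
$$\beta|_{I_s}=\tr_A(\tau(y_s)\mid M)\cdot t_s.$$
The residues of a class in $H^1(X-S,K)$ sum to zero. So $\tr_A(\sum_s\tau(y_s)\mid M)=0$. Taking the coefficient of $\epsilon^n$ proves the claim.

A cycle $c$ of length $n$ defines a representation with basis indexed by $\mathbb Z/n$, in which the successive arrows of $c$ move each basis vector to the next. In it, a cycle of length $n$ has nonzero trace exactly when it is a rotation of $c$. So a traceless element of degree $n$ is a linear combination of differences between cycles and their rotations. In particular, traceless elements lie in $J^2$, and we have:
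\begin{quote}
$(**)$ Suppose that elements $v_\beta\in J$, each in some $T_{ji}$, span $J/J^2$. If $w\in J^n$ is traceless and $n\ge2$, then $w\equiv\sum[v_\beta,u_\beta]\bmod J^{n+1}$, with $u_\beta\in J^{n-1}$ opposite to $v_\beta$.
\end{quote}

\medskip\noindent\emph{Step 4. Generators.} By the decomposition $\theta=\theta^\circ\exp(t_sN)$, an extension of $V_i$ by $V_j$ over $I_s$ is given by the off-diagonal block of $N$. This block commutes with $\sigma_s$, and is well defined modulo the image of $\operatorname{ad}e_s$ on such blocks. Hence $H^1(I_s,V_{ji})\cong\mathfrak z_{s,ji}$.

The linear part of an element of $J\cap T_{ji}$ is a linear form on $H^1(\pi,V_{ji})$. By admissibility, the linear parts of the $y_\alpha$ are the coordinates of the restriction maps
$$H^1(\pi,V_{ji})\to\bigoplus_sH^1(I_s,V_{ji}).$$
By \eqref{leray}, their common kernel is $\HH^1(V_{ji})$. The space of linear relations among them has dimension $\dim\HH^2(V_{ji})$, which is $1$ for $i=j$ and $0$ otherwise.

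Step 3 gives $\sum_\alpha\tr(z_\alpha)y_\alpha\in J^2$. Its component at each vertex $i$ is a nontrivial relation, because the identity of $V_i$ lies in $\mathfrak z_{s,ii}$. So these are all the relations. For each $i$, choose $\alpha_i$ with $z_{\alpha_i}\in V_{ii}$ and $\tr(z_{\alpha_i})\ne0$. Choose $w_b\in J$, each in some $T_{ji}$, whose linear parts restrict to a basis of the dual of $H=\bigoplus\HH^1(V_{ji})$. Then the $w_b$ and the $y_\alpha$ with $\alpha\notin\{\alpha_1,\dots,\alpha_m\}$ give a basis of $J/J^2$. They are therefore free generators of $T$ as a completed path algebra. This remains true when they are changed by elements of $J^2$.

\medskip\noindent\emph{Step 5. The quadratic term.} Apply $(**)$ to $\sum\tau(y_s)$, and remove the commutators involving the $y_\alpha$ by \eqref{gauge} with $n=2$. We obtain admissible $y_s$ with
\begin{equation}\label{quad}
\omega+\sum_s\tau(y_s)\in J^3,
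\end{equation}
where $\omega$ is a linear combination of commutators $[w_b,w_{b'}]$ of opposite elements. Regard $\omega$ as an alternating form on $H$, pairing $\HH^1(V_{ji})$ with $\HH^1(V_{ij})$. We show that it is nondegenerate.

Let $\xi\in\HH^1(V_{ji})$ lie in its kernel, and let $0\to V_j\to W_\xi\to V_i\to0$ be the corresponding extension. For $\eta\in\HH^1(V_{ij})$, define a module $M$ with basis $v_0,v_1,v_2$, placed at the vertices $j,i,j$, by
$$w_bv_0=w_b(\eta)v_1,\qquad w_bv_1=w_b(\xi)v_2,\qquad w_bv_2=0,$$
the other free generators acting by $0$. Both $J^3$ and $\omega$ kill $M$, since $\omega v_0=\omega(\xi,\eta)v_2=0$. By \eqref{quad}, the $y_{\alpha_i}$ act by $0$ as well. By admissibility, $\Phi(M)$ is then an extension of $V_j$ by $W_\xi$ that splits on every $I_s$. Its push-out to $V_i$ is $\eta$. Thus
$$\HH^1(\Hom_K(V_j,W_\xi))\to\HH^1(\Hom_K(V_j,V_i))$$
is surjective.

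Since $\xi$ splits on every $I_s$, the long exact sequence shows that $\HH^2(V_{jj})\to\HH^2(\Hom_K(V_j,W_\xi))$ is injective. Dually, $\Hom_\pi(W_\xi,V_j)\to\End_\pi(V_j)$ is surjective. So $\xi=0$, and $\omega$ is nondegenerate.

After a linear change of the $w_b$, we can therefore rename them $x_a,x_a^*$ so that $\omega=\sum[x_a,x_a^*]$. The number of loops $a$ at $i$ is $\frac12\dim\HH^1(V_{ii})=g_i$.

\medskip\noindent\emph{Step 6. The higher terms.} Suppose that $w=\sum[x_a,x_a^*]+\sum\tau(y_s)$ lies in $J^n$, with $n\ge3$. It is traceless, so by $(**)$
$$w\equiv\sum_a\big([x_a,p_a]+[q_a,x_a^*]\big)+\sum_\alpha[y_\alpha,u_\alpha]\mod J^{n+1},$$
with $p_a,q_a,u_\alpha\in J^{n-1}$. Replace $x_a$ by $x_a-q_a$, replace $x_a^*$ by $x_a^*-p_a$, and change the $y_s$ as in \eqref{gauge}. Since $2n-2\ge n+1$, the new $w$ lies in $J^{n+1}$.

These changes converge, and so do the conjugating elements. In the limit the $y_s$ are admissible and \eqref{relation} holds. The component of \eqref{relation} at $i$ expresses $y_{\alpha_i}$ in terms of the free generators of Step 4. So \eqref{relation} is a presentation of $T$.\qed

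\section{Proof of Theorem \ref{group}}

We begin with obstruction theory. Let $\mathfrak a'\to\mathfrak a$ be a surjection of finite dimensional nilpotent Lie algebras with $\pi$-action, with central kernel $V$. Call a cocycle $c:\pi\to\exp\mathfrak a$ \emph{locally trivial} if on each $I_s$ it has the form $c(\gamma)=b_s^{-1}\gamma(b_s)$.

Since $H^2(\pi,V)=0$, such a $c$ lifts to a cocycle $c'$ with values in $\exp\mathfrak a'$. Lift $b_s$ to $b_s'$. Then $v_s(\gamma)=b_s'c'(\gamma)\gamma(b_s')^{-1}$ is a cocycle $I_s\to V$. Call the image of $(v_s)$ in $\HH^2(V)$ the \emph{obstruction}. If it vanishes, then by \eqref{leray} the classes of the $v_s$ come from a cocycle $v:\pi\to V$, and $c'v^{-1}$ is a locally trivial lifting of $c$. Note that $c\mapsto c\rho$ identifies the locally trivial cocycles for $\mathfrak a=\g\otimes\m_A$ with $D^\square(A)$.

\begin{proof}[Proof of Theorem \ref{group} (i)]
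If $\cc(\rho)=0$, then $\HH^2(\g)=0$ by duality. So $D$ is smooth, and $d(\rho)=h(\rho)$. Lemma \ref{analytic} (ii) gives $d(\rho)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{group} (ii)]
Put $\cc=\cc(\rho)$ and $H=\HH^1(\g)$. The connected centralizer $C$ of $\rho$ in $G'$ is reductive, with Lie algebra $\cc$. Let $T_0$ be a maximal torus of $C$, and denote its weight spaces by subscripts. Each $\g_\nu$ is a semisimple representation of $\pi$. So $\HH^1(\g_\nu)=H_\nu$ and $\HH^2(\g_\nu)\cong\cc_\nu$.

Suppose first that $\rho$ is locally rigid. Then $d(\rho)=0$, so no nonzero element of $H$ is tangent to a formal arc $R\to K[[t]]$.

We have $H_0=0$. Indeed, the reductive Lie algebra $\g_0$ is the product of its center $\mathfrak z$ and its derived algebra $\g_0'$. Since $\cc_0=\operatorname{Lie}T_0\subset\mathfrak z$, we have $\HH^2(\g_0')=0$. So every class in $\HH^1(\g_0')$ extends to compatible locally trivial cocycles for the algebras $\g_0'\otimes tK[t]/(t^n)$. The same holds for $\mathfrak z$, which is abelian. Multiplying these cocycles, we see that every element of $H_0$ is tangent to an arc.

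Now let $\nu\ne0$ be a weight of $H$, and put $\mathfrak a=\bigoplus_{n\ge1}\g_{n\nu}$. Multiplying $\g_{n\nu}$ by $t^n$ defines a Lie algebra homomorphism $\mathfrak a\to\g\otimes tK[[t]]$. So no nonzero $\xi\in H_\nu$ lifts to a locally trivial cocycle with values in $\exp\mathfrak a$. The successive obstructions to such a lifting lie in the spaces $\cc_{n\nu}$ with $n\ge2$. Hence some $n\nu$ with $n\ge2$ is a root $\alpha$ of $C$. As $\langle\nu,\alpha^\vee\rangle=2/n$ is an integer, $n=2$.

The only obstruction therefore lies in the line $\cc_{2\nu}$. Choose the cocycle representing $\xi$, and the $\log b_s'\in\g_\nu$, linearly in $\xi$. The $\g_{2\nu}$-component of $\log c'$ can then be chosen quadratically in $\xi$. By the Campbell--Hausdorff formula, the obstruction is a quadratic form on $H_\nu$. It has no nontrivial zero, so $\dim H_\nu=1$.

Thus every weight of $H$ is half a root and has multiplicity one. The only roots divisible by $2$ in the weight lattice are the long roots in type $C_n$, $n\ge1$. Considering highest weights, we find that each irreducible constituent of $H$ is the standard representation of a simple factor $\mathfrak{sp}_{2n}$ of $\cc$. By multiplicity one, these factors are distinct. So $H$ has the stated form.

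Conversely, suppose that $H=\bigoplus K^{2n_i}$ as in the statement, and that $d(\rho)>0$. Choose $\xi\ne0$ in the tangent cone of $R$. The quadratic parts of the equations of $R$ vanish at $\xi$. So $(\epsilon_1+\epsilon_2)\xi$ defines a homomorphism
$$R\to A=K[\epsilon_1,\epsilon_2]/(\epsilon_1^2,\epsilon_2^2),$$
and hence a lifting $\rho_A\in D^\square(A)$. Let $\rho_1$ be its reduction modulo $\epsilon_2$, and let $\widetilde\g=\g\otimes K[\epsilon_1]$ with the action $\operatorname{Ad}\rho_1$. The sequence
$$0\to\g\xrightarrow{\ i\ }\widetilde\g\xrightarrow{\ p\ }\g\to0$$
splits on every $I_s$. Its connecting map $\cc\to H$ is $x\mapsto\pm x\xi$, so $i_*(x\xi)=0$ for all $x\in\cc$.

Write $\rho_A=(1+\epsilon_2c)\rho_1$. If $\rho_A|_{I_s}=u\rho u^{-1}$ and $u_1$ is the reduction of $u$ modulo $\epsilon_2$, then $uu_1^{-1}\equiv1\bmod\epsilon_2$ conjugates $\rho_1|_{I_s}$ to $\rho_A|_{I_s}$. So the cocycle $c$ defines a class in $\HH^1(\widetilde\g)$, and $p_*c=\xi$.

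The Killing form makes $\g$ self-dual. Its $\epsilon_1$-coefficient makes $\widetilde\g$ self-dual, with $i$ adjoint to $p$. For the resulting Poincar\'e pairings,
$$\langle x\xi,\xi\rangle=\langle x\xi,p_*c\rangle=\langle i_*(x\xi),c\rangle=0\qquad\text{for all }x\in\cc.$$
The pairing on $H$ is nondegenerate and $C$-invariant, so the summands $K^{2n_i}$ are mutually orthogonal. Take a summand in which $\xi$ has a nonzero component. It is contained in $\cc\xi$, and it is not orthogonal to $\xi$. This is a contradiction. Hence $d(\rho)=0$, and $\rho$ is locally rigid by Lemma \ref{analytic} (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} S. Bloch and H. Esnault, Local Fourier transforms and rigidity for $\mathcal D$-modules, \emph{Asian J. Math.} 8 (2004), 587--606.

\bibitem{BGV} R. Bocklandt, F. Galluzzi and F. Vaccarino, The Nori--Hilbert scheme is not smooth for 2-Calabi--Yau algebras, \emph{J. Noncommut. Geom.} 10 (2016), 745--774.

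\bibitem{CB} W. Crawley-Boevey, Geometry of the moment map for representations of quivers, \emph{Compositio Math.} 126 (2001), 257--293.

\bibitem{D} P. Deligne, Dualit\'e, in \emph{Cohomologie \'Etale} (SGA $4\frac12$), Lecture Notes in Math. 569, Springer-Verlag (1977), 154--167.

\bibitem{Fa} J. F{\ae}rgeman, Motivic realization of rigid $G$-local systems on curves and tamely ramified geometric Langlands, arXiv:2405.18268.

\bibitem{Fu0} L. Fu, Deformation of $\ell$-adic sheaves with undeformed local monodromy, \emph{J. Number Theory} 133 (2013), 675--691.

\bibitem{Fu} L. Fu, Deformations and rigidity of $\ell$-adic sheaves, arXiv:1611.03964.

\bibitem{GG} W. L. Gan and V. Ginzburg, Quantization of Slodowy slices, \emph{Int. Math. Res. Not.} (2002), 243--255.

\bibitem{GLS} C. Gei{\ss}, B. Leclerc and J. Schr\"oer, Rigid modules over preprojective algebras, \emph{Invent. Math.} 165 (2006), 589--632.

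\bibitem{dJEG} A. J. de Jong, H. Esnault and M. Groechenig, Rigid non-cohomologically rigid local systems, arXiv:2206.03590.

\bibitem{KS} D. Kaplan and T. Schedler, Multiplicative preprojective algebras are 2-Calabi--Yau, arXiv:1905.12025.

\bibitem{K2} N. Katz, \emph{Exponential Sums and Differential Equations}, Annals of Math. Studies 124, Princeton University Press (1990).

\bibitem{K} N. Katz, \emph{Rigid Local Systems}, Annals of Math. Studies 139, Princeton University Press (1996).

\bibitem{Kn} F. Knop, Invariant functions on symplectic representations, \emph{J. Algebra} 313 (2007), 223--251.

\bibitem{S} M. Schlessinger, Functors of Artin rings, \emph{Trans. Amer. Math. Soc.} 130 (1968), 208--222.

\bibitem{VdB} M. Van den Bergh, Calabi--Yau algebras and superpotentials, \emph{Selecta Math.} 21 (2015), 555--603.

\end{thebibliography}
\end{document}
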